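\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\Ci}{C^{\infty}}
\newcommand{\sse}{\subseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dfn}[1]{\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The $D$-topology beyond finite dimensions]{The $D$-topology on function spaces\\ beyond finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen, Sinnamon and Wu showed that the $D$-topology on the space of smooth maps between finite-dimensional manifolds is the $\Delta$-generated refinement of the weak topology. We determine how far this description extends. The target can be any separable metrizable Fr\'echet manifold. The description holds for all sources modelled on a Fr\'echet space $E$ if and only if $E$ is a Schwartz space. It also holds for quotients of fewer than $\fb$ such manifolds, and the bounding number $\fb$ is optimal. These results rest on a linear criterion that applies to arbitrary diffeological spaces. For finite-dimensional sources, we show that the $D$-topology is completely metrizable and is even the locally connected refinement of the weak topology.
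\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A space of smooth maps is rarely the last step of a geometric construction. One goes on to study functionals on a loop space, maps between diffeomorphism groups, or maps out of an orbit space. Diffeology handles all of these at once. For any diffeological spaces $X$ and $Y$, the set $\Ci(X,Y)$ has a diffeology, and hence a $D$-topology, in which a set is open when its preimage under every smooth family is open. This definition gives little hint of what the open sets are. Can they be recovered from convergence of derivatives?

For finite-dimensional manifolds $M$ and $N$, Christensen, Sinnamon and Wu showed that they can. Among the topologies on $\Ci(M,N)$ that contain the weak topology, the $D$-topology is the smallest $\Delta$-generated one \cite[Theorem~4.7]{CSW} and the smallest locally path-connected one \cite[Theorem~4.8]{CSW}. Their proof uses first countability of the weak topology, compactly supported partitions of unity on $M$, and a tubular neighborhood of $N$. None of these tools is available for general Fr\'echet manifolds.

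We know of no earlier extension of these theorems to such manifolds. The closest work is of two kinds. The smoothing theorems of Wockel~\cite{W} and Kihara~\cite{K} allow infinite-dimensional manifolds, but they concern homotopies and homotopy types and do not identify the open sets of the function space. For locally convex spaces, the $D$-topology is the $c^\infty$-topology, whose relation to Mackey convergence is well known; see \cite[Sections~2 and~4]{KM}, and \cite{ADM} for a recent diffeological treatment. We show that the nonlinear problem reduces to a question about Mackey convergence, and we then answer that question for Fr\'echet manifolds. It turns out that the two theorems of \cite{CSW} have different ranges of validity.

\medskip

The paper is arranged as follows.

Section~\ref{se:background} defines the weak topology on $\Ci(X,N)$, for $X$ a diffeological space and $N$ a Fr\'echet manifold. We call the pair $(X,N)$ \emph{path-determined} when the conclusion of \cite[Theorem~4.7]{CSW} holds for it.

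Section~\ref{se:main} contains the main results.
(1) The pairs $(W,N)$ are path-determined for all open $W\sse X$ and all Fr\'echet manifolds $N$ if and only if $X$ satisfies a Mackey convergence condition (Theorem~\ref{th:char}). No embedding, local addition or smooth bump function is required of $N$.
(2) The condition holds for manifolds modelled on Fr\'echet--Schwartz spaces, such as loop spaces and diffeomorphism groups of compact manifolds. More generally, it holds for every quotient of fewer than $\fb$ such manifolds (Theorem~\ref{th:schwartz}), and this bound is optimal (Example~\ref{ex:b}).
(3) If $E$ is not a Schwartz space, then $(M,N)$ is not path-determined for any non-empty open $M\sse E$ and any $N$ of positive dimension. The same is true whenever one chart of $M$ extends to a smooth map $M\to E$ (Theorem~\ref{th:iff}).

Section~\ref{se:lc} treats the second theorem of \cite{CSW}. When the source is a quotient of countably many finite-dimensional manifolds, we strengthen it by replacing ``locally path-connected'' with ``locally connected'', and we give a complete metric for the $D$-topology (Theorem~\ref{th:lc}). In contrast, the original statement fails for every infinite-dimensional source with an extendable chart, including those modelled on Schwartz spaces (Theorem~\ref{th:not-lpc}).

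The smoothing theorem behind (1) is proved in the Appendix. Its main point is that the Mackey condition by itself produces the partitions of unity that are needed.

\medskip

Throughout, Fr\'echet spaces are real and separable, and Fr\'echet manifolds are non-empty, separable, metrizable and without boundary. In finite dimensions these are the manifolds of \cite{CSW}. We write $I=[0,1]$ and $\N=\{1,2,\dots\}$. Spaces $C(J,N)$ of continuous maps carry the compact-open topology, and $C(I)=C(I,\R)$.

\section{Background on function spaces}\label{se:background}

We refer to \cite{IZ,CSW} for diffeological spaces. Subsets carry the subset diffeology, and $\Ci(X,Y)$ carries the functional diffeology, whose plots correspond to the smooth maps $U\times X\to Y$. We say that $X$ is a \dfn{quotient} of a family $(M_\alpha)$ if there are smooth maps $\pi_\alpha:M_\alpha\to X$ such that every plot of $X$ locally lifts to a plot of some $M_\alpha$.

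A topology is \dfn{$\Delta$-generated} if it is final for its continuous paths. We use the following facts from \cite[Section~3]{CSW}. The $D$-topology is final for the smooth curves, and it is $\Delta$-generated. A $\Delta$-generated space is locally path-connected, and the converse holds for first countable spaces. On a $D$-open subset, the $D$-topology is the subspace topology.

A Fr\'echet manifold is a diffeological space whose $D$-topology is its given topology. A map $g$ between open subsets of Fr\'echet spaces is diffeologically smooth exactly when all of the iterated directional derivatives $d^kg(x)(v_1,\dots,v_k)$, $k\ge0$, exist and are jointly continuous \cite[3.18 and~4.11]{KM}.

\begin{definition}
Let $X$ be a diffeological space and let $N$ be a manifold modelled on a Fr\'echet space $F$. The \dfn{weak topology} on $\Ci(X,N)$ is generated by the sets
\[
\{\,g \mid gP(K)\sse V \text{ and } \sup\nolimits_K\|\partial^i(\psi gP-\psi fP)\|<\epsilon\,\}.
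\]
Here $P:U\to X$ is a plot, $K\sse U$ is compact, $(V,\psi)$ is a chart of $N$, $f\in\Ci(X,N)$ satisfies $fP(K)\sse V$, $i$ is a multi-index, $\|\cdot\|$ is a continuous seminorm on $F$, and $\epsilon>0$.
\end{definition}

The words ``weak'' and ``weakly'' always refer to this topology. It is Hausdorff. By the chain rule, composition with a fixed smooth map on either side is weakly continuous. For the same reason, it is enough to use one atlas of $N$ and a family of plots through which all plots locally factor. In particular, for finite-dimensional manifolds we recover the weak topology of \cite{CSW}. The weak topology on $\Ci(X,F)$ is locally convex, with seminorms $\sup_K\|\partial^i(fP)\|$, and boundedness in $\Ci(X,F)$ refers to these seminorms.

Let $J$ be a compact metrizable space. By compactness of the sets $K$, a map $p:J\to\Ci(X,N)$ is weakly continuous if and only if, for each plot $P$, the map
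\begin{equation}\label{eq:joint}
(t,u)\longmapsto p(t)(P(u))
\end{equation}
and all of its $u$-derivatives in charts of $N$ are jointly continuous. It follows that plots of $\Ci(X,N)$ are weakly continuous, so the $D$-topology contains the weak topology. It also follows that weakly sequentially closed sets are $D$-closed.

\begin{lemma}\label{le:exp}
Let $p:J\to\Ci(X,N)$ be weakly continuous, and put $\hat p(x)(t)=p(t)(x)$. Then $\hat p:X\to C(J,N)$ is continuous for the $D$-topology of $X$. If $N$ is a Fr\'echet space, then $\hat p$ is smooth.
\end{lemma}

\begin{proof}
For each plot $P:U\to X$, continuity of \eqref{eq:joint} gives continuity of $\hat pP$. If $N$ is a Fr\'echet space, the $u$-derivatives of \eqref{eq:joint} likewise define continuous maps $U\to C(J,N)$. By the fundamental theorem of calculus, these are the partial derivatives of $\hat pP$.
\end{proof}

\begin{definition}
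The pair $(X,N)$ is \dfn{path-determined} if the $D$-topology is the smallest $\Delta$-generated topology on $\Ci(X,N)$ that contains the weak topology.
\end{definition}

The smallest such topology is the final topology for the weakly continuous paths, and it is always contained in the $D$-topology. So $(X,N)$ is path-determined if and only if every weakly continuous path $I\to\Ci(X,N)$ is $D$-continuous.

\section{The $D$-topology as a $\Delta$-generated refinement}\label{se:main}

\subsection{One linear target determines all targets}

As in \cite[2.8]{KM}, a sequence $f_j$ in a locally convex space \dfn{converges fast} to $f$ if the sequence $j^k(f_j-f)$ is bounded for every $k$. This property passes to subsequences.

\begin{definition}
A diffeological space $X$ satisfies the \dfn{Mackey condition} if, for every $D$-open $W\sse X$, every weakly convergent sequence in $\Ci(W,C(I))$ has a subsequence that converges fast.
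\end{definition}

The condition is inherited by $D$-open subsets. To see that it is necessary, we use two simple lemmas.

\begin{lemma}\label{le:select}
Suppose that $f_n\to f$ in the $D$-topology of $\Ci(X,N)$. Then there are a smooth curve $q$, a subsequence $f_{n_j}$ and numbers $s_j$ with $|s_j|\le2^{-j}$ such that $q(0)=f$ and $q(s_j)=f_{n_j}$.
\end{lemma}

\begin{proof}
If $f_n=f$ infinitely often, a constant curve will do. Otherwise we may assume that $f_n\ne f$ for all $n$. Then $A=\{f_n\mid n\in\N\}$ is not $D$-closed, so there are a smooth curve $q$ and a sequence $s_j\to0$ with $q(s_j)\in A$ and $q(0)\notin A$. The set $A\cup\{f\}$ is compact, hence closed, and so $q(0)=f$. Each element of $A$ therefore occurs only finitely often among the $q(s_j)$, and we pass to a subsequence.
\end{proof}

\begin{lemma}\label{le:necessary}
If $F$ is a Fr\'echet space and $(X,F)$ is path-determined, then every weakly convergent sequence in $\Ci(X,F)$ has a subsequence that converges fast.
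\end{lemma}

\begin{proof}
Let $f_n\to f$ weakly. By local convexity, the polygonal path with $1/n\mapsto f_n$ and $0\mapsto f$ is weakly continuous. Hence $f_n\to f$ in the $D$-topology. The curve given by Lemma~\ref{le:select} is Lipschitz on $[-1,1]$ for each seminorm $\sup_K\|\partial^i(fP)\|$, so $2^j(f_{n_j}-f)$ is bounded.
\end{proof}

\begin{theorem}\label{th:char}
For a diffeological space $X$, the following are equivalent:
\begin{enumerate}[(a)]
\item $(W,N)$ is path-determined for every $D$-open $W\sse X$ and every Fr\'echet manifold $N$;
\item $(W,C(I))$ is path-determined for every $D$-open $W\sse X$;
\item $X$ satisfies the Mackey condition.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{le:necessary}. Assume (c). Let $p:I\to\Ci(W,N)$ be weakly continuous and let $A$ be $D$-closed. Suppose that $t_n\to t$ and that $p(t_n)\in A$ for all $n$. Theorem~\ref{th:curve}, applied to $W$, gives a smooth curve $q$ with $q(1/j)\in A$ for all $j$ and $q(0)=p(t)$. Thus $p(t)\in A$. So $p^{-1}(A)$ is closed, and $p$ is $D$-continuous.
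\end{proof}

\subsection{Manifolds modelled on Schwartz spaces and their quotients}

A Fr\'echet space is a \dfn{Schwartz space} if, for each continuous seminorm, some neighborhood of $0$ is totally bounded for that seminorm. Nuclear Fr\'echet spaces are Schwartz spaces. A normable space is a Schwartz space only if it is finite-dimensional.

The next lemma shows that, over a Schwartz space, any one convergent sequence of smooth maps is controlled by countably many estimates. This replaces first countability of the weak topology.

\begin{lemma}\label{le:rate}
Let $M$ be modelled on a Schwartz space $E$, let $B$ be a Banach space, and suppose that $f_n\to0$ weakly in $\Ci(M,B)$. Then there are positive numbers $\epsilon_n\to0$ such that $f_n/\epsilon_n$ is bounded.
\end{lemma}

\begin{proof}
Given countably many non-negative null sequences $(\epsilon_{l,n})_n$, each of them is $O(\epsilon_n)$ for the positive null sequence
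\begin{equation}\label{eq:dominate}
\epsilon_n=\frac1n+\sum_l2^{-l}\min(1,\epsilon_{l,n}).
\end{equation}
Since $M$ has a countable atlas, we may therefore assume that $M$ is open in $E$.

Apply Lemma~\ref{le:exp} with $J=\N\cup\{\infty\}$. It shows that $g=(f_n)_n$ is a smooth map from $M$ to the Banach space $c_0(B)$ of null sequences in $B$. Fix $k\ge0$ and $x\in M$. By continuity and multilinearity of the derivatives, there is a continuous seminorm $\|\cdot\|$ on $E$ such that all $y$ with $\|y-x\|<1$ lie in $M$ and satisfy
\[
\|d^lg(y)(v_1,\dots,v_l)\|\le\|v_1\|\cdots\|v_l\|\qquad(1\le l\le k+1).
\]
Choose an open, absolutely convex neighborhood $Q$ of $0$ that lies in the open unit ball of this seminorm and is totally bounded for it. On $(x+Q)\times Q^k$ we have
\[
\|d^kg(y)(v)-d^kg(y')(v')\|\le\|y-y'\|+\sum_{l=1}^k\|v_l-v_l'\|.
\]
So $d^kg$ maps $(x+Q)\times Q^k$ to a totally bounded subset of $c_0(B)$. On such a subset the coordinates tend to zero uniformly. That is,
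\begin{equation}\label{eq:unif}
\sup\{\,\|d^kf_n(y)(v)\| \mid y\in x+Q,\ v\in Q^k\,\}\longrightarrow0\qquad(n\to\infty).
\end{equation}
For each $k$, choose countably many of the sets $x+Q$ that cover $M$. Let $\epsilon_n$ be obtained by \eqref{eq:dominate} from all of the corresponding sequences \eqref{eq:unif}.

Let $P:U\to M$ be a plot. By the chain rule, $\partial^i(f_nP)(u)$ is a finite sum of terms
\[
d^kf_n(P(u))\bigl(\partial^{i_1}P(u),\dots,\partial^{i_k}P(u)\bigr).
\]
Locally in $u$, the point $P(u)$ lies in one of the sets $x+Q$ chosen for $k$, and the vectors $\partial^{i_l}P(u)$ lie in a fixed multiple of $Q$. So each term is $O(\epsilon_n)$ locally uniformly in $u$, and hence uniformly on compact sets.
\end{proof}

The \dfn{bounding number} $\fb$ is the least cardinality of a family of functions $\N\to\N$ such that no single function eventually dominates each member. It satisfies $\aleph_1\le\fb\le2^{\aleph_0}$, so the next theorem includes all countable families.

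\begin{theorem}\label{th:schwartz}
Let $X$ be a quotient of fewer than $\fb$ manifolds, each modelled on a Schwartz space, and let $N$ be any Fr\'echet manifold. Then $X$ satisfies the Mackey condition, and the $D$-topology on $\Ci(X,N)$ is the smallest $\Delta$-generated topology that contains the weak topology.
\end{theorem}

\begin{proof}
Let $\pi_\alpha:M_\alpha\to X$ be the given maps. A $D$-open set $W$ is a quotient of the non-empty sets $\pi_\alpha^{-1}(W)$, so it suffices to consider $W=X$. Let $f_n\to0$ weakly in $\Ci(X,C(I))$. Lemma~\ref{le:rate} gives positive null sequences $\epsilon_{\alpha,n}$ such that $f_n\pi_\alpha/\epsilon_{\alpha,n}$ is bounded. Choose $h_\alpha(j)$ so that $\epsilon_{\alpha,n}\le2^{-j}$ for all $n\ge h_\alpha(j)$. There is a strictly increasing $h$ that eventually dominates each $h_\alpha$. Then $2^jf_{h(j)}\pi_\alpha$ is bounded for every $\alpha$. Since plots lift locally, $2^jf_{h(j)}$ is bounded, and so $f_{h(j)}$ converges fast. Now apply Theorem~\ref{th:char}.
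\end{proof}

\begin{example}
The theorem applies when $X$ is the loop space of a finite-dimensional manifold, the diffeomorphism group of a compact manifold, or an infinite jet bundle. It also applies to orbifolds, to leaf spaces of foliations, and to the space of Riemannian metrics on a compact manifold modulo diffeomorphisms.
\end{example}

The bound in Theorem~\ref{th:schwartz} cannot be raised, even if every manifold in the family is a point and $N=\R$. The following computation is a familiar one in the theory of quasinormal convergence; see \cite{BRR}.

\begin{example}\label{ex:b}
Let $X$ be a family of $\fb$ strictly increasing functions $\N\to\N$ that is not eventually dominated, and give it the discrete diffeology. The weak topology on $\Ci(X,\R)=\R^X$ is the product topology. The functions
\[
f_n(h)=1/\min\{j\mid h(j)\ge n\}
\]
converge to $0$. For any subsequence $n_j$, some $h\in X$ has $h(j)\ge n_j$ for infinitely many $j$, and for these $j$ we have $j^2f_{n_j}(h)\ge j$. By Lemma~\ref{le:necessary}, the pair $(X,\R)$ is not path-determined.

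Extending the $f_n$ by zero gives the same conclusion for every larger discrete space. One such space is the Cantor set with the subset diffeology of $\R$.
\end{example}

\subsection{The Schwartz condition is necessary}\label{sse:converse}

Bonet, Lindstr\"om and Valdivia~\cite{BLV} characterized Schwartz spaces by means of pointwise null sequences of linear functionals. We need a version that excludes all subsequences at once, and we prove it directly.

\begin{lemma}\label{le:functionals}
If the Fr\'echet space $E$ is not a Schwartz space, then there are $\lambda_n\in E'$ that converge to $0$ uniformly on compact sets and have no subsequence for which $2^j\lambda_{n_j}$ is pointwise bounded.
\end{lemma}

\begin{proof}
Choose a continuous seminorm $\|\cdot\|$ for which no neighborhood of $0$ is totally bounded. Let $Q_1,Q_2,\dots$ be a neighborhood basis at $0$ inside its unit ball, and let $E_1\sse E_2\sse\cdots$ be finite-dimensional subspaces with dense union. Measure distances with $\|\cdot\|$. For fixed $k$, the numbers $\sup_{x\in Q_k}\dist(x,E_n)$ are bounded away from zero, since otherwise $Q_k$ would be totally bounded. By the Hahn--Banach theorem, there are $\delta_k>0$ and functionals $\lambda_{k,n}$ with
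\[
|\lambda_{k,n}|\le\|\cdot\|,\qquad \lambda_{k,n}|_{E_n}=0,\qquad \sup\nolimits_{Q_k}|\lambda_{k,n}|\ge\delta_k.
\]

The formula $\sigma_{k,n}(a)=\sup_{Q_k}|\sum_ia_i\lambda_{i,n}|$ defines seminorms on $\ell^1$ that are bounded by the norm. Since $\ell^1$ is separable, we may pass to a subsequence of the indices $n$ along which $\sigma_{k,n}$ converges pointwise, for every $k$, to a continuous seminorm $\sigma_k$. The value of $\sigma_k$ at the $k$th basis vector is at least $\delta_k$, so its kernel is a proper closed subspace. By the Baire category theorem, some $a\in\ell^1$ has $\sigma_k(a)>0$ for all $k$.

Put $\lambda_n=\sum_ia_i\lambda_{i,n}$. This sequence is equicontinuous and tends to $0$ on a dense subspace, so it tends to $0$ uniformly on compact sets. If $2^j\lambda_{n_j}$ were pointwise bounded, it would be uniformly bounded on some $Q_k$ by the Banach--Steinhaus theorem. This would force $\sigma_k(a)=0$.
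\end{proof}

We say that a manifold $M$ modelled on $E$ has an \dfn{extendable chart} if some smooth map $\theta:M\to E$ restricts to a chart near some point. Open subsets of $E$ have one. So does every manifold modelled on a Hilbert space or a Schwartz space, since a chart can then be multiplied by a smooth bump function. In the Schwartz case, the bump function comes from Lemma~\ref{le:bump}, applied to the chart.

The following notation is used here and in Section~\ref{se:lc}. Let $\theta$ restrict to a chart near $x_0$, with $\theta(x_0)=0$ and local inverse $\theta^{-1}$. Let $N$ be modelled on $F\ne0$. Choose a chart $(V,\psi)$ of $N$, a functional $\xi\in F'$ and a smooth curve $c:\R\to V$ such that $\xi\psi c(s)=s$ for $s$ near $0$. The map
\[
\Phi:\Ci(E,\R)\to\Ci(M,N),\qquad\Phi(u)=c\circ u\circ\theta,
\]
is weakly continuous. For $g\in\Ci(M,N)$ with $g(x_0)\in V$, let $\bar g$ be the germ of $\xi\psi g\theta^{-1}$ at $0\in E$. If $u(0)=0$, then $\overline{\Phi(u)}$ is the germ of $u$.

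\begin{theorem}\label{th:iff}
Let $M$ be modelled on a Fr\'echet space $E$ and have an extendable chart, and let $N$ be a Fr\'echet manifold of positive dimension. Then $(M,N)$ is path-determined if and only if $E$ is a Schwartz space.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{th:schwartz}. Suppose that $(M,N)$ is path-determined and that $E$ is not a Schwartz space. The functionals $\lambda_n$ of Lemma~\ref{le:functionals} converge weakly to $0$ in $\Ci(E,\R)$. Applying $\Phi$ to the polygonal path through them shows that $\Phi(\lambda_n)\to\Phi(0)$ in the $D$-topology. Take $q$, $n_j$ and $s_j$ as in Lemma~\ref{le:select}. For each $v\in E$, the function
\[
s\longmapsto d\,\overline{q(s)}(0)(v)
\]
is defined and smooth near $0$. It vanishes at $0$ and takes the value $\lambda_{n_j}(v)$ at $s_j$ for large $j$. Since $|s_j|\le2^{-j}$, the sequence $2^j\lambda_{n_j}(v)$ is bounded. This contradicts Lemma~\ref{le:functionals}.
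\end{proof}

\begin{remark}
For these manifolds, the single target $\R$ thus detects the Mackey condition. We do not know whether $\R$ can replace $C(I)$ in Theorem~\ref{th:char} for every diffeological space, or whether the extendable chart can be omitted from the ``only if'' part of Theorem~\ref{th:iff}.
\end{remark}

\section{The $D$-topology as a locally connected refinement}\label{se:lc}

We begin with a fact from general topology. The metric in it is a variant of the Mazurkiewicz metric, and the proof adapts the classical chain argument for the arcwise connectedness of complete, connected, locally connected metric spaces \cite[6.3.11]{E}.

\begin{lemma}\label{le:metric}
Let $(Z,d)$ be a complete metric space with $d\le1$. Let $d^*(f,g)$ be the infimum of the diameters of the paths from $f$ to $g$, or $1$ if there is no such path. Then $d^*$ is a complete metric whose topology is $\Delta$-generated. This is the smallest locally connected topology that contains the topology of $d$.
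\end{lemma}

\begin{proof}
Concatenation of paths shows that $d^*$ is a metric, and $d^*\ge d$. A $d$-continuous path is $d^*$-continuous, because its short subpaths have small diameter. A path of diameter less than $\epsilon$ stays in the $d^*$-ball of radius $\epsilon$ about its starting point. So open $d^*$-balls of radius less than $1$ are path-connected, and the topology of $d^*$ is $\Delta$-generated. If $d^*(f_n,f_{n+1})<2^{-n}$ for all $n$, then $f_n$ has a $d$-limit $f$, and an infinite concatenation gives $d^*(f_n,f)\le2^{1-n}$. Thus $d^*$ is complete.

Let $\tau$ be a locally connected topology that contains the topology of $d$. Given $f$ and $\epsilon>0$, choose a $\tau$-open, $\tau$-connected set $T\ni f$ of $d$-diameter at most $\epsilon$. It suffices to show that $d^*(f,g)\le\epsilon$ for each $g\in T$.

The set $T$ is covered by its $\tau$-open, $\tau$-connected subsets of diameter at most $\epsilon/2$. Since $T$ is $\tau$-connected, there are points $f=z_0,\dots,z_r=g$, with $r\ge2$, such that each consecutive pair lies in one of these subsets. Put $\gamma(i/r)=z_i$. Repeat this construction on each interval $[(i-1)/r,i/r]$, inside the corresponding subset and with diameter $\epsilon/4$, and continue indefinitely. This defines $\gamma$ on a dense subset of $I$. On each of the finitely many intervals of the $n$th stage, the values of $\gamma$ lie in a set of diameter at most $2^{-n}\epsilon$. Hence $\gamma$ is uniformly continuous for $d$. By completeness, it extends to a path from $f$ to $g$ in the $d$-closure of $T$, and this path has diameter at most $\epsilon$.
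\end{proof}

\begin{lemma}\label{le:complete}
If $X$ is a quotient of countably many finite-dimensional manifolds and $N$ is a Fr\'echet manifold, then the weak topology on $\Ci(X,N)$ is completely metrizable.
\end{lemma}

\begin{proof}
There are countably many plots $U_l\to X$ through which all plots locally factor. They identify $\Ci(X,N)$ with a closed subspace of $\prod_l\Ci(U_l,N)$. So we may assume that $X$ is an open subset $U$ of a Euclidean space.

The space $N$ is metrizable and locally completely metrizable, and hence is completely metrizable. So $C(U,N)$ is separable and completely metrizable. We can therefore cover $C(U,N)\times U$ by countably many sets $\{\chi_i>0\}\times K_i^\circ$, where $K_i\sse U$ is a closed ball, $(V_i,\psi_i)$ is a chart of $N$, and $\chi_i:C(U,N)\to I$ is continuous with support in $\{g\mid g(K_i)\sse V_i\}$. Define a continuous map
\[
\iota:\Ci(U,N)\to C(U,N)\times\prod_i\Ci(K_i^\circ,F),\qquad
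\iota(g)=\bigl(g,(\chi_i(g)\,\psi_ig|_{K_i^\circ})_i\bigr),
\]
where the $i$th entry is read as $0$ if $\chi_i(g)=0$.

Suppose that a net $\iota(g_\nu)$ converges to $(g,(h_i))$. Whenever $\chi_i(g)>0$, the maps $\psi_ig_\nu$ converge in $\Ci(K_i^\circ,F)$ to $h_i/\chi_i(g)$, which must equal $\psi_ig$. These sets $K_i^\circ$ cover $U$, so $g$ is smooth and $g_\nu\to g$ weakly. Thus $\iota$ is a closed embedding into a completely metrizable space.
\end{proof}

\begin{theorem}\label{th:lc}
Let $X$ be a quotient of countably many finite-dimensional manifolds, and let $N$ be a Fr\'echet manifold. Then the $D$-topology on $\Ci(X,N)$ is the smallest locally connected topology that contains the weak topology. If $d\le1$ is any complete metric for the weak topology, then $d^*$ is a complete metric for the $D$-topology.
\end{theorem}

\begin{proof}
Such a $d$ exists by Lemma~\ref{le:complete}. Since $\Delta$-generated topologies are locally connected, Lemma~\ref{le:metric} shows that $d^*$ defines the smallest $\Delta$-generated topology containing the weak topology. This is the $D$-topology, by Theorem~\ref{th:schwartz}. Both claims now follow from Lemma~\ref{le:metric}.
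\end{proof}

Here countability is the optimal hypothesis on the size of the family.

\begin{example}
Let $X$ be an uncountable discrete space. The weak topology on $\Ci(X,\R)=\R^X$ is locally path-connected. The countably supported functions form a proper subset that is weakly dense and weakly sequentially closed. This set is $D$-closed, so the $D$-topology is strictly finer than the weak topology.
\end{example}

Finite dimensionality is needed as well.

\begin{theorem}\label{th:not-lpc}
Let $M$ be an infinite-dimensional Fr\'echet manifold with an extendable chart, and let $N$ be a Fr\'echet manifold of positive dimension. Then the $D$-topology on $\Ci(M,N)$ is strictly finer than the smallest locally path-connected topology that contains the weak topology.
\end{theorem}

\begin{proof}
The latter topology has the path components of the weakly open sets as a basis, and it is contained in the $D$-topology. Suppose that the two agree. Then $(M,N)$ is path-determined, so the model space $E$ is a Schwartz space by Theorem~\ref{th:iff}. In particular, $E$ is not normable. Let $Q_1\supseteq Q_2\supseteq\cdots$ be a neighborhood basis at $0$. No $Q_n$ is bounded, so we can choose $\lambda_n\in E'$ that is unbounded on $Q_n$. Also choose $e\in E$ and $\lambda_0\in E'$ with $\lambda_0(e)=1$.

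We use the notation of Section~\ref{sse:converse}. On the weakly closed set $Z=\{g\mid g(x_0)=c(0)\}$, define
\[
\Lambda(g)=\Bigl(\bigl(d^k\bar g(0)(e,\dots,e)\bigr)_{k\ge2},\ d\bar g(0)\Bigr)\in\Bigl(\prod_{k\ge2}\R\Bigr)\times E'.
\]
This map is continuous from the weak topology to the topology of pointwise convergence. Let $\mathbf e_n$ be the sequence with a single $1$ in position $n$, and put
\[
A=\{\,(m\,\mathbf e_n,\lambda_n/m)\mid n\ge2,\ m\in\N\,\}.
\]
A pointwise bounded subset of $A$ is finite. Indeed, its second coordinates are uniformly bounded on some $Q_k$ by the Banach--Steinhaus theorem. This forces $n<k$, and the first coordinates then bound $m$. So $A$ is sequentially closed, and $\Lambda^{-1}(A)$ is $D$-closed. It does not contain $\Phi(0)$.

Let $\eta\in\Ci(\R,\R)$ have compact support and equal $1$ near $0$. For $n\ge2$ and $m\in\N$, put $w_{n,m}(s)=m\,s^n\eta(s/\epsilon)/n!$, with $\epsilon>0$ so small that all derivatives of order less than $n$ are bounded by $1/n$. The functions
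\[
u_{n,m}=w_{n,m}\circ\lambda_0+\lambda_n/m
\]
satisfy $\Lambda\Phi(u_{n,m})=(m\,\mathbf e_n,\lambda_n/m)\in A$. Every weak neighborhood of $0$ in $\Ci(E,\R)$ contains one of them, as we see by taking first $n$ and then $m$ large.

If $\mathcal W$ is a weakly open set containing $\Phi(0)$, then $\Phi^{-1}(\mathcal W)$ contains a convex neighborhood of $0$, and hence a segment from $0$ to some $u_{n,m}$. So the path component of $\Phi(0)$ in $\mathcal W$ meets $\Lambda^{-1}(A)$. By our supposition these components form a $D$-neighborhood basis at $\Phi(0)$, which is a contradiction.
\end{proof}

\begin{remark}
For a Fr\'echet manifold $M$, one often uses the compact-open $C^\infty$-topology, which is initial for the iterated tangent maps $f\mapsto T^kf\in C(T^kM,T^kN)$. Theorems~\ref{th:iff} and~\ref{th:not-lpc} also hold with this topology in place of the weak topology. It lies between the weak topology and the $D$-topology, which gives the positive statement. The negative statements keep their proofs, because $\Phi$ is continuous for it, and because the functionals of Lemma~\ref{le:functionals} converge to $0$ and the $u_{n,m}$ accumulate at $0$ in this locally convex topology on $\Ci(E,\R)$.
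\end{remark}

\appendix
\section{Smoothing weakly continuous paths}

Here we prove Theorem~\ref{th:curve}, which extends \cite[Theorem~A.5]{CSW}. None of the results of Sections~\ref{se:main} and~\ref{se:lc} is used. Throughout, $X$ satisfies the Mackey condition, and $N$ is a manifold modelled on a Fr\'echet space $F$. We fix a smooth $\mu:\R\to I$ that equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$.

By the Banach--Mazur theorem, each continuous seminorm on a Fr\'echet space $G$ is the pullback of the supremum norm along a continuous linear map $G\to C(I)$.

\begin{lemma}\label{le:frechet}
For any Fr\'echet space $G$, every weakly convergent sequence in $\Ci(X,G)$ has a subsequence that converges fast.
\end{lemma}

\begin{proof}
Realize a defining sequence of seminorms by maps $L_k:G\to C(I)$. Choose nested subsequences such that the $k$th converges fast after composition with $L_k$. The diagonal subsequence converges fast.
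\end{proof}

The space $C(I)$ has no non-zero smooth function with bounded support; see \cite[Section~14]{KM}. Nevertheless, bump functions exist along any smooth map from $X$.

\begin{lemma}\label{le:bump}
Let $g:X\to G$ be a smooth map to a Fr\'echet space, and let $\|\cdot\|$ be a continuous seminorm on $G$. Then there is a smooth $\beta:X\to I$ with $\beta=1$ where $\|g\|\le1$ and $\beta=0$ where $\|g\|\ge2$.
\end{lemma}

\begin{proof}
We may assume that $G=C(I)$, with its norm. Let $\Pi_n:C(I)\to C(I)$ be piecewise linear interpolation at the points $i/n$. These operators converge to the identity uniformly on compact sets, so $g-\Pi_ng\to0$ weakly. Choose a subsequence $n_j$ along which the convergence is fast, and put
\[
C_m=\{\,v\in C(I)\mid\|v-\Pi_{n_j}v\|\le m/j\text{ for all }j\,\}.
\]
For each plot $P:U\to X$ and compact $K\sse U$, the set $gP(K)$ lies in some $C_m$.

Choose $1=r_1<r_2<\dots<2$, and let $r_m'=(r_m+r_{m+1})/2$. For each $m$, choose $j$ with $m/j\le r_{m+1}-r_m'$, and let $S_m=\{i/n_j\mid0\le i\le n_j\}$. Then
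\[
\max_{s\in S_m}|v(s)|=\|\Pi_{n_j}v\|\ge\|v\|-(r_{m+1}-r_m')\qquad(v\in C_m).
\]
Let $\chi_m:\R\to I$ be smooth, equal to $1$ on $[-r_m,r_m]$ and equal to $0$ outside $(-r_m',r_m')$. The function $b_m(v)=\prod_{s\in S_m}\chi_m(v(s))$ is smooth on $C(I)$. It equals $1$ if $\|v\|\le r_m$, and it vanishes if $v\in C_m$ and $\|v\|\ge r_{m+1}$.

Put $b=\prod_mb_m$. On $C_m$ we have $b=b_1\cdots b_m$: if $\|v\|\le r_{m+1}$ then the later factors equal $1$, and otherwise $b_m(v)=0$. So $\beta=b\circ g$ is smooth along every plot. Since $g(X)\sse\bigcup_mC_m$, it has the required values.
\end{proof}

\begin{lemma}\label{le:partition}
Let $g:X\to G$ be a smooth map to a Fr\'echet space, and let $\Omega_1,\Omega_2,\dots$ be open subsets of $G$ that cover $g(X)$. Then there is a smooth partition of unity $(\nu_k)$ on $X$, locally finite for the $D$-topology, such that $\nu_k$ vanishes outside $g^{-1}(\Omega_k)$.
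\end{lemma}

\begin{proof}
Cover $g(X)$ by countably many sets $\{v\mid\|v-v_i\|_i<1\}$, where the $\|\cdot\|_i$ are continuous seminorms and $\{v\mid\|v-v_i\|_i\le2\}\sse\Omega_{k(i)}$. Let $\beta_i$ be given by Lemma~\ref{le:bump} for $g-v_i$ and $\|\cdot\|_i$, and put $\beta_i'=\beta_i\prod_{l<i}(1-\beta_l)$. On the $D$-open set where $\|g-v_i\|_i<1$, we have $\beta_1'+\dots+\beta_i'=1$ and $\beta_l'=0$ for $l>i$. Take $\nu_k=\sum_{k(i)=k}\beta_i'$.
\end{proof}

The next two lemmas replace the tubular neighborhood used in \cite{CSW}. We construct only the retraction, by the familiar device of taking convex combinations in one chart after another (compare \cite{W}). We then lift the given path through it, so that no embedding of $N$ is needed.

\begin{lemma}\label{le:retraction}
Let $(V_i,\psi_i)_{i\in\N}$ be charts of $N$, and let $G=(\R\times F)^\N$. Say that $z=(a_i,v_i)_i\in G$ \dfn{represents} $y\in N$ if $a_n=1$ for some $n$, and if $y\in V_i$ and $v_i=a_i\psi_i(y)$ whenever $a_i>0$. There are an open set $O\sse G$ and a smooth map $\rho:O\to N$ such that, whenever $z$ represents $y$, we have $z\in O$ and $\rho(z)=y$.
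\end{lemma}

\begin{proof}
Define $T_i$ on part of $N\times\R\times F$ by $T_i(y,a,v)=y$ if $a<1/3$, and by
\[
T_i(y,a,v)=\psi_i^{-1}\bigl((1-\mu(a))\,\psi_i(y)+\mu(a)\,v/a\bigr)
\]
if $a>0$, $y\in V_i$ and the argument of $\psi_i^{-1}$ lies in $\psi_i(V_i)$. The two domains are open and the formulas agree on their intersection, so $T_i$ is smooth on the union.

Let $O_n$ be the set of $z\in G$ for which $a_n>2/3$ and all steps of the descending recursion
\[
y_n=\psi_n^{-1}(v_n/a_n),\qquad y_i=T_i(y_{i+1},a_i,v_i)\quad(i=n-1,\dots,1)
\]
are defined. Then $O_n$ is open, and $\rho_n(z)=y_1$ is smooth on $O_n$. Suppose that $z\in O_n\cap O_m$ with $n<m$. Since $\mu(a_n)=1$, the recursion that starts at $m$ also gives $y_n=\psi_n^{-1}(v_n/a_n)$. Hence $\rho_m(z)=\rho_n(z)$, and the $\rho_n$ define a smooth map $\rho$ on $O=\bigcup_nO_n$. If $z$ represents $y$ and $a_n=1$, then every step of the recursion that starts at $n$ is defined and gives $y$.
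\end{proof}

\begin{lemma}\label{le:lift}
Let $p:I\to\Ci(X,N)$ be weakly continuous. Then there are an open subset $O$ of a Fr\'echet space $G$, a smooth map $\rho:O\to N$ and a weakly continuous path $\tilde p:I\to\Ci(X,G)$ such that each $\tilde p(t)$ takes values in $O$ and $\rho\circ\tilde p(t)=p(t)$.
\end{lemma}

\begin{proof}
Fix $(t_0,\gamma)\in I\times C(I,N)$, and choose a chart $(V,\psi)$ with $\psi(\gamma(t_0))=0$. Since $N$ is regular, there is a continuous seminorm on $F$ such that $\{w\mid\|w\|\le2\}$ lies in $\psi(V)$ and its preimage $A$ is closed in $N$. Let $V'=\psi^{-1}\{w\mid\|w\|<1\}$. Choose a compact interval $J$ that is a neighborhood of $t_0$ in $I$ and has $\gamma(J)\sse V'$. Choose a continuous $\alpha:I\to I$ that equals $1$ near $t_0$ and has support in the interior $J^\circ$ of $J$ relative to $I$.

By Lemma~\ref{le:exp}, the set $W=\{x\mid\hat p(x)(J)\sse V\}$ is $D$-open, its subset $S=\{x\mid\hat p(x)(J)\sse A\}$ is $D$-closed in $X$, and the map
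\[
W\to C(J,F),\qquad x\mapsto\psi\circ\hat p(x)|_J,
\]
is smooth. Apply Lemma~\ref{le:bump} on $W$, with the seminorm $\sup_J\|\cdot\|$. We get a smooth $\beta:W\to I$ that vanishes outside $S$ and equals $1$ where $\hat p(x)(J)\sse V'$. On $J^\circ\times W$ put
\[
a(t)(x)=\alpha(t)\beta(x),\qquad v(t)(x)=\alpha(t)\beta(x)\,\psi(p(t)(x)).
\]
Both expressions vanish outside the closed set $\supp\alpha\times S$. Extending them by zero therefore gives weakly continuous paths in $\Ci(X,\R)$ and $\Ci(X,F)$, by the criterion \eqref{eq:joint}. Moreover, $a(t)(x)=1$ whenever $(t,\hat p(x))$ lies in the neighborhood
\[
\alpha^{-1}(1)\times\{\gamma'\mid\gamma'(J)\sse V'\}
\]
of $(t_0,\gamma)$.

The space $I\times C(I,N)$ is separable and metrizable, so countably many of these neighborhoods cover it. Denote the corresponding data by $(V_i,\psi_i)$, $a_i$ and $v_i$. Then $\tilde p=(a_i,v_i)_i$ is a weakly continuous path in $\Ci(X,(\R\times F)^\N)$, and $\tilde p(t)(x)$ represents $p(t)(x)$ for all $t$ and $x$. Lemma~\ref{le:retraction} supplies $O$ and $\rho$.
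\end{proof}

We can now use the interpolation scheme from the proof of \cite[Theorem~A.5]{CSW}, with a partition of unity pulled back from the path space of the target.

\begin{theorem}\label{th:curve}
Let $X$ satisfy the Mackey condition, and let $N$ be a Fr\'echet manifold. For any weakly continuous $p:I\to\Ci(X,N)$ and any convergent sequence $t_n\to t_\infty$ in $I$, there are a subsequence $t_{n_j}$ and a smooth curve $q:\R\to\Ci(X,N)$ with $q(0)=p(t_\infty)$ and $q(1/j)=p(t_{n_j})$ for all $j$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:lift}, we may assume that $N$ is an open subset $O$ of a Fr\'echet space $G$, since a curve for $\tilde p$ can be composed with $\rho$. By Lemma~\ref{le:frechet}, some subsequence $f_j=p(t_{n_j})$ converges fast to $f=p(t_\infty)$ in $\Ci(X,G)$. After precomposing $p$ with the polygonal map $I\to I$ that sends $1/j$ to $t_{n_j}$ and $0$ to $t_\infty$, we have $p(1/j)=f_j$ and $p(0)=f$.

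For $k\in\N$, let $\Sigma_k=\{1/j\mid j\in\N\}\cup\{i/k\mid1\le i\le k\}$. Define $q_k:\R\to\Ci(X,G)$ to be $f$ for $t\le0$, to be $f_1$ for $t\ge1$, and by
\[
q_k(t)=p(\sigma)+\mu\Bigl(\frac{t-\sigma}{\sigma'-\sigma}\Bigr)\bigl(p(\sigma')-p(\sigma)\bigr)\qquad(\sigma\le t\le\sigma')
\]
for consecutive points $\sigma<\sigma'$ of $\Sigma_k$. This curve is smooth away from $t=0$. For $j\ge k$, the points $1/(j+1)$ and $1/j$ are consecutive in $\Sigma_k$. Between them, $q_k(t)-f$ is a convex combination of $f_j-f$ and $f_{j+1}-f$. Its $l$th derivative in $t$, for $l\ge1$, is $j^{2l}(f_j-f_{j+1})$ times a scalar that is bounded independently of $j$. So by fast convergence, for each plot $P$, all partial derivatives of $(t,u)\mapsto(q_k(t)-f)(P(u))$ tend to $0$ as $t\to0$, locally uniformly in $u$. Thus $q_k$ is smooth at $t=0$ as well.

For $\gamma\in C(I,G)$ and $t\in I$, let $H_k(\gamma,t)$ be the convex hull of
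\[
\{\gamma(s)\mid s\in I,\ |s-t|\le1/k\}.
\]
These sets decrease with $k$. The gaps of $\Sigma_k$ have length at most $1/k$, so
\begin{equation}\label{eq:hull}
q_k(t)(x)\in H_k(\hat p(x),t)\qquad(t\in I,\ x\in X).
\end{equation}
Let $\Omega_k$ be the interior of $\{\gamma\in C(I,G)\mid H_k(\gamma,t)\sse O\text{ for all }t\in I\}$. We claim that the $\Omega_k$ cover $C(I,O)$. Given $\gamma\in C(I,O)$, compactness gives a continuous seminorm with $\gamma(I)+\{w\mid\|w\|<2\}\sse O$. Choose $k$ such that $\|\gamma(s)-\gamma(t)\|<1$ for $|s-t|\le1/k$. If $\sup_I\|\gamma'-\gamma\|<1$, then $H_k(\gamma',t)$ lies in the open ball of radius $2$ about $\gamma(t)$, and hence in $O$. So $\gamma\in\Omega_k$.

The map $\hat p:X\to C(I,G)$ is smooth by Lemma~\ref{le:exp}. Let $(\nu_k)$ be given by Lemma~\ref{le:partition} for $\hat p$ and $(\Omega_k)$, and put
\[
q(t)(x)=\sum_k\nu_k(x)\,q_k(t)(x).
\]
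The sum is locally finite, so $q$ is a smooth curve in $\Ci(X,G)$. It satisfies $q(0)=f$ and $q(1/j)=f_j$, because every $q_k$ does. Finally, fix $x$ and let $k$ be the least index with $\nu_k(x)\ne0$. Then $\hat p(x)\in\Omega_k$, and \eqref{eq:hull} gives $q(t)(x)\in H_k(\hat p(x),t)\sse O$ for $t\in I$. Outside $I$, the map $q(t)$ is $f$ or $f_1$. So $q$ is a smooth curve in $\Ci(X,O)$.
\end{proof}

\end{document}
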